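\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf e}
\newcommand{\x}{\mathbf x}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathsf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Crown solutions of the critical equation on every annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35J91; Secondary 35B33}
\keywords{Critical exponent, annulus, sign-changing solutions, degeneracy, symmetry breaking}

\begin{abstract}
We study $-\Delta u=|u|^{4/(N-2)}u$ with Dirichlet conditions on an annulus in $\R^N$, $N\ge3$. On every annulus and for every large $k$, we construct a solution made of the positive radial solution $u_0$ and a crown of $k$ negative bubbles. This removes the non-degeneracy hypothesis on $u_0$ from a theorem of Guo, Li, Pistoia and Yan. We also determine when such solutions can have the symmetry of the regular $k$-gon. They always can if $N\ge4$. If $N=3$, they can exactly when the ratio of the radii avoids a countably infinite set, which we identify. On the exceptional annuli the crown exists but must break the symmetry.
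\end{abstract}
\maketitle

\section{Introduction}

We consider the problem
\begin{equation}\label{main}
-\Delta u=f(u):=|u|^{p-1}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad p=\frac{N+2}{N-2},
\end{equation}
in a bounded domain $\Omega\subset\R^N$, $N\ge3$. There is no nontrivial solution when $\Omega$ is star-shaped \cite{Po}, and there is a positive one when $\Omega$ has nontrivial homology mod $2$ \cite{BC}.

From now on $\Omega=\{a<|x|<b\}$. Here there are infinitely many radial solutions \cite{KW}, and exactly one of them, $u_0$, is positive \cite{NN}. For $N\ge4$, non-radial solutions have been obtained variationally from groups without finite orbits; see \cite{Li,CP} and the recent paper \cite{KMM}. That approach is not available when $N=3$.

Guo, Li, Pistoia and Yan \cite{GLPY} found solutions of a different kind. For each large $k$ they subtract from $u_0$ a crown of $k$ bubbles centred at the vertices of a regular polygon, following the construction of del Pino, Musso, Pacard and Pistoia \cite{DMPP} in $\R^N$. They assume that $u_0$ is non-degenerate, which fails for infinitely many ratios $b/a$. We settle what happens without this assumption.

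\medskip
After a dilation, $a=e^{-T}$ and $b=e^{T}$. Put $\gamma=\frac{N-2}2$. Then $u_0=|x|^{-\gamma}v(\log|x|)$, where
\begin{equation}\label{ode}
-v''+\gamma^2v=f(v)\ \text{ in }(-T,T),\qquad v(\pm T)=0 .
\end{equation}
The function $v$ is even and decreases on $(0,T)$. Thus $r^\gamma u_0(r)$ attains its maximum $M:=v(0)$ at $r=1$. Let $\e(\theta)=(\cos\theta,\sin\theta,0,\dots,0)$, and let $\Gamma$ be the circle traced by $\e$. The bubbles are
\[
U_{\xi,\lambda}(x)=C_N\Big(\frac{\lambda}{1+\lambda^2|x-\xi|^2}\Big)^{\gamma},\qquad C_N=(N(N-2))^{\gamma/2},
\]
and $PU\in H^1_0(\Omega)$ is defined by $\Delta PU=\Delta U$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Dirichlet product and norm on $\Omega$. Set
\[
\sigma_k=\sum_{j=1}^{k-1}\Big(2\sin\frac{\pi j}k\Big)^{2-N},\qquad \Lambda_k=\Big(\frac{C_N\sigma_k}{M}\Big)^{1/\gamma}.
\]
Up to a constant factor, $\Lambda_k$ is asymptotic to $k^2$ if $N\ge4$ and to $(k\log k)^2$ if $N=3$.

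\begin{theorem}\label{T1}
Let $\Omega$ be any annulus in $\R^N$, $N\ge3$, normalised as above. For every sufficiently large $k$, problem \eqref{main} has a non-radial sign-changing solution
\[
u_k=u_0-\sum_{j=0}^{k-1}PU_{\xi_{j,k},\lambda_{j,k}}+\varphi_k ,
\]
where, as $k\to\infty$ and uniformly in $j\in\mathbb Z/k\mathbb Z$,
\begin{itemize}
\item[(i)] $|\xi_{j,k}-\e(2\pi j/k)|\to0$ and $k|\xi_{j+1,k}-\xi_{j,k}|\to2\pi$;
\item[(ii)] $\lambda_{j,k}/\Lambda_k\to1$;
\item[(iii)] $\|\varphi_k\|\to0$.
\end{itemize}
\end{theorem}

The solutions in \cite{GLPY} also have the symmetry of the polygon. This part of their statement does not extend to all annuli. Let $H_k$ be the space of functions in $H^1_0(\Omega)$ that are invariant under the rotation by $2\pi/k$ in $(x_1,x_2)$, even in $x_2$, and $O(N-2)$-invariant in $(x_3,\dots,x_N)$. By a \emph{sequence of regular crowns} we mean solutions of \eqref{main}, defined for infinitely many $k$, of the form
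\begin{equation}\label{reg}
u_k=u_0-\sum_{j=0}^{k-1}PU_{r_k\e(2\pi j/k),\lambda_k}+\varphi_k,\qquad
r_k\to1,\quad\lambda_k\to\infty,\quad\varphi_k\in H_k,\quad\|\varphi_k\|\to0 .
\end{equation}
Let $-\nu$ be the first Dirichlet eigenvalue of
\[
\mathcal L=-\partial_s^2+\gamma^2-pv^{p-1}\quad\text{on }(-T,T),
\]
and let $\psi>0$ be its eigenfunction. We call $\Omega$ \emph{resonant of degree $n$} if $\nu=n(n+N-2)$ with $n\ge 2$ an even integer. We call it \emph{exceptional} if, in addition, $N=3$ and $n\equiv2\pmod4$. The exceptional ratios $b/a$ form a countably infinite set (Lemma~\ref{A1}).

\begin{theorem}\label{T2}
A sequence of regular crowns exists if and only if $\Omega$ is not exceptional. More precisely:
\begin{itemize}
\item[(i)] If $\Omega$ is not exceptional, in particular if $N\ge4$, solutions \eqref{reg} with $\lambda_k/\Lambda_k\to1$ exist for all large $k$. If $\Omega$ is resonant of degree $n$, and $N\ge5$ or $4\mid n$, there are at least two for each large $k$.
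\item[(ii)] If $\Omega$ is exceptional, there is no sequence of regular crowns.
\item[(iii)] If $N=3$, every sequence of regular crowns satisfies $\lambda_k/k^2\to\infty$.
\end{itemize}
\end{theorem}

Thus for $N\ge4$ the conclusion of \cite[Theorem 1.1]{GLPY} holds with no hypothesis on the annulus. For $N=3$, part (iii) shows that the rate $\lambda_k\sim k^2$ stated there must be corrected; the logarithm in $\Lambda_k$ is the one found in \cite{DMPP}.

On an exceptional annulus the loss of symmetry can be seen explicitly. The solutions that we construct satisfy, for some $c>0$,
\begin{equation}\label{break}
\sqrt{\log k}\,(u_k-u_0)\longrightarrow \phi_*:=c\,|x|^{-n-\frac12}\psi(\log|x|)\operatorname{Re}(x_1+\ii x_2)^n
\quad\text{in }C_{\rm loc}(\overline\Omega\setminus\Gamma).
\end{equation}

Since Theorem~\ref{T1} covers all annuli, it also applies to sign-changing radial solutions.

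\begin{corollary}\label{C}
On any annulus, every nontrivial radial solution of \eqref{main} is the limit in $L^1(\Omega)$ of non-radial sign-changing solutions whose energies tend to infinity.
\end{corollary}

The proofs use $k$ as the large parameter, as in \cite{WY,DMPP,GLPY}. For Theorem~\ref{T2} we replace $u_0$ by a curve $w_t$ tangent to the kernel, a device used by Robert and V\'etois \cite{RV} to glue one bubble to a degenerate solution. The crown then adds a term of fixed sign to the bifurcation equation of $u_0$. Solvability therefore depends on the first nonzero coefficient of that equation, which we determine at every resonance. This involves linearization coefficients of Jacobi polynomials, which also appear in the bifurcation analysis of \cite{BP}.

On exceptional annuli the $k$ positions and $k$ scales must be adjusted separately. We solve the resulting discrete system by Fourier analysis. Its determinant has a sign by the three-dimensional case of an inequality of Musso and Wei \cite{MW}. Non-symmetric rings of peaks were treated for Schr\"odinger equations in \cite{DWY}.

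Section~\ref{s2} carries out the reduction in $H_k$. Theorem~\ref{T2} is proved in Section~\ref{s3}, and Theorem~\ref{T1} and its corollary in Section~\ref{s4}. Appendix~\ref{sA} analyses the degeneracy of $u_0$.

\section{Finite-dimensional reduction}\label{s2}

Let
\[
I(u)=\frac12\|u\|^2-\frac1{p+1}\int|u|^{p+1},\qquad L=-\Delta-pu_0^{p-1}.
\]
Integrals are over $\Omega$ unless stated otherwise. The Kelvin transform $u\mapsto|x|^{2-N}u(x/|x|^2)$ is an isometry of $H_0^1(\Omega)$. It preserves $I$ and $u_0$, and it commutes with $P$.

If $\Omega$ is resonant, the $O(2)\times O(N-2)$-invariant part of $\ker L$ is spanned by a Kelvin-invariant function $\phi$, with $\|\phi\|=1$ and $\phi>0$ on $\Gamma$. Proposition~\ref{A2} provides a smooth curve $w_t=u_0+t\phi+O(t^2)$ in $C^1(\overline\Omega)\cap H_0^1(\Omega)$, with the same symmetries, such that
\begin{equation}\label{curve}
\nabla I(w_t)=\eta(t)\phi,\qquad\langle w_t-u_0,\phi\rangle=t,\qquad|\dot w_t|\le Cw_t,\qquad\eta(0)=\eta'(0)=0 .
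\end{equation}
If $\Omega$ is not resonant, that part of $\ker L$ is trivial. We then put $\phi=0$, $t=0$, $\eta=0$ and $w_0=u_0$.

A sequence of parameters $(k,t,r,\lambda)$ is \emph{admissible} if
\[
k\to\infty,\qquad t\to0,\qquad r\to1,\qquad\inf\lambda/k^2>0,\qquad\eps:=k\lambda^{-\gamma}\to0 .
\]
All estimates in Sections~\ref{s2} and~\ref{s3} are along admissible sequences. By the usual contradiction argument, they are uniform on parameter sets from which every selection is admissible.

Put $\xi_j=r\e(2\pi j/k)$, $U_j=U_{\xi_j,\lambda}$, $w=w_t$, and
\begin{gather*}
V=\sum_jPU_j,\qquad W=w-V,\qquad Z_1=\lambda\partial_\lambda V,\qquad Z_2=\lambda^{-1}\partial_rV,\\
U=\max_jU_j,\qquad S=V-U,\qquad\Theta=\eps+\sum_jU_j-U .
\end{gather*}
The maximum principle gives $0\le U_j-PU_j\le C\lambda^{-\gamma}$, so $|S|\le C\Theta$. The derivatives of $U_j$ by $\lambda\partial_\lambda$ and $\lambda^{-1}\partial_r$ are $O(U_j)$, and $\int U_i^p\sum_{j\ne i}U_j\le C\lambda^{2-N}\sigma_k\to0$. Hence, with constants $\kappa_l>0$,
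\begin{equation}\label{gram}
k^{-1}\langle Z_l,Z_m\rangle\to\kappa_l\delta_{lm},\qquad|\langle V,\zeta\rangle|+|\langle Z_l,\zeta\rangle|\le C\eps\|\zeta\|_\infty .
\end{equation}

We shall use two consequences of homogeneity, the first for any $\delta>0$:
\begin{align}
|f'(x+y)-f'(x)|&\le\delta|x|^{p-1}+C_\delta|y|^{p-1},\label{el1}\\
|x|\,|f(x+y)-f(x)-f'(x)y|&\le C(|x|^{p-1}y^2+|y|^{p+1}).\label{el2}
\end{align}

\begin{lemma}\label{L1}
We have $\int(U+U^p)\le C\eps$, and
\begin{equation}\label{mix}
\int U^\alpha\Theta^\beta=o(\eps)\qquad\text{if }0\le\alpha<p,\quad\beta\ge0,\quad\alpha+\beta>1 .
\end{equation}
If $\lambda\ge\Lambda_k/2$, then $\Theta\le C$. Moreover, with $B_j=B(\xi_j,k^{-3/2})$, for all $\zeta\in H_0^1(\Omega)$ and $R\ge0$,
\begin{equation}\label{hardy}
\sum_j\int_{B_j}\frac{\zeta^2}{|x-\xi_j|^2}\le C\|\zeta\|^2,\qquad
\int_{\Omega\setminus\bigcup_jB(\xi_j,R/\lambda)}U^{p-1}\zeta^2\le\Big(\frac C{1+R^2}+o(1)\Big)\|\zeta\|^2 .
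\end{equation}
\end{lemma}

\begin{proof}
Direct integration gives $\int(U+U^p)\le C\eps$, and $\int U^q\le k\int U_0^q=o(\eps)$ for $1<q<p$.

Let $d=\operatorname{dist}(x,r\Gamma)$. If $\xi_0$ is the centre nearest to $x$, then $|x-\xi_j|\ge c(d+|j|/k)$ for $1\le|j|\le k/2$. Summing, we get $\Theta\le C\lambda^{-\gamma}\sigma_k$, which is bounded if $N\ge4$ or $\lambda\ge\Lambda_k/2$. We also get
\[
\Theta\le C\eps d^{3-N}\quad(N\ge4),\qquad\Theta\le C\eps\log(2+1/d)\quad(N=3).
\]
Thus $\int\Theta^q=o(\eps)$ for every $q>1$. For $\alpha,\beta>0$, \eqref{mix} follows from $U^\alpha\Theta^\beta\le U^q+\Theta^{\beta q/(q-\alpha)}$, where $\max(1,\alpha)<q<\min(p,\alpha+\beta)$.

Let $\mathcal G=\sum_j|x-\xi_j|^{2-N}$. Away from the poles, $-\Delta\sqrt{\mathcal G}=\frac14|\nabla\log\mathcal G|^2\sqrt{\mathcal G}$. Hence $\int|\nabla\log\mathcal G|^2\zeta^2\le4\|\zeta\|^2$. On $B_j$ the $j$-th term dominates both $\mathcal G$ and $\nabla\mathcal G$, which gives the first inequality in \eqref{hardy}. The second follows from it and from the H\"older and Sobolev inequalities, because
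\[
U_j^{p-1}\le\frac{C|x-\xi_j|^{-2}}{1+\lambda^2|x-\xi_j|^2},\qquad\int_{\Omega\setminus\bigcup B_j}U^{p+1}\le Ck^{1-N/2}.\qedhere
\]
\end{proof}

Let $E$ be the orthogonal complement of $\phi,Z_1,Z_2$ in $H_k$, and let $\Pi$ be the orthogonal projection onto $E$.

\begin{lemma}\label{L2}
There is $c>0$ such that $\|\Pi I''(W)\varphi\|\ge c\|\varphi\|$ for all $\varphi\in E$ and all large $k$.
\end{lemma}

\begin{proof}
By \eqref{mix}, $W-(u_0-U)\to0$ in $L^{p+1}$. Also
\[
|f'(u_0-U)-f'(u_0)-f'(U)|\le\delta(1+U^{p-1})+C_\delta\min(U,1),
\]
and $\min(U,1)\to0$ in $L^{N/2}$. By \eqref{el1} and \eqref{hardy}, replacing $f'(W)$ by $f'(u_0)+f'(U)$ changes $I''(W)$ by $o(1)$ in operator norm.

If the lemma fails, we therefore find $\varphi\in E$ with $\|\varphi\|=1$, and bounded numbers $c_l$, such that
\begin{equation}\label{lin}
\langle\varphi,\zeta\rangle-\int(f'(u_0)+f'(U))\varphi\zeta=\big\langle c_0\phi+k^{-1/2}(c_1Z_1+c_2Z_2),\zeta\big\rangle+o(1)\|\zeta\| .
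\end{equation}
By symmetry this holds for all $\zeta\in H_0^1(\Omega)$. We pass to subsequences freely.

The weak limit $\bar\varphi$ of $\varphi$ is $O(2)\times O(N-2)$-invariant and orthogonal to $\phi$. Fixed smooth test functions give $I''(u_0)\bar\varphi=\lim c_0\phi$. Pairing with $\phi$ shows that the right side vanishes. Hence $\bar\varphi=0$.

Next put $\tilde\varphi(y)=\sqrt k\,\lambda^{-\gamma}\varphi(\xi_0+y/\lambda)$. By symmetry and \eqref{hardy}, the integral of $|\nabla\tilde\varphi|^2+|y|^{-2}\tilde\varphi^2$ over $\{|y|<\lambda k^{-3/2}\}$ is bounded. So $\tilde\varphi$ converges weakly in $H^1_{\rm loc}$ to some $\hat\varphi\in D^{1,2}(\R^N)$, which is even in $y_2,\dots,y_N$. Let $Y_1,Y_2$ be the derivatives of $U_{\xi,\lambda}$ at $(0,1)$ in $\lambda$ and in the first coordinate of $\xi$. Test \eqref{lin} with the sum of the $k$ rotated copies of $k^{-1/2}\lambda^\gamma\chi(\lambda(x-\xi_0))$, where $\chi\in C_c^\infty$. In the limit,
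\[
-\Delta\hat\varphi-f'(U_{0,1})\hat\varphi\in f'(U_{0,1})\operatorname{span}(Y_1,Y_2).
\]
Pairing with $Y_1,Y_2$ shows that the left side is zero. The non-degeneracy of the bubble \cite{BE} gives $\hat\varphi\in\operatorname{span}(Y_1,Y_2)$.

The conditions $k^{-1/2}\langle\varphi,Z_l\rangle=0$ pass to the limit. Indeed, each is $\sqrt k$ times the integral of $\varphi$ against a derivative of $U_0^p$. The part outside $B_0$ is $O(k^{1/2-(N+2)/4})$, and the tail inside $B_0$ is controlled by \eqref{hardy}. Hence $\hat\varphi\perp Y_1,Y_2$, and $\hat\varphi=0$.

Taking $\zeta=\varphi$ in \eqref{lin} and using \eqref{hardy}, we obtain $1\le C(1+R^2)^{-1}+o(1)$ for every $R$. This is a contradiction.
\end{proof}

\begin{proposition}\label{P1}
There is $\delta_0>0$ such that, for large $k$, the equation $\Pi\nabla I(W+\varphi)=0$ has exactly one solution $\varphi\in E$ with $\|\varphi\|\le\delta_0$. It depends continuously on $(t,r,\lambda)$, and
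\[
\|\varphi\|=o(\eps^{p/(p+1)}).
\]
In particular $\|\varphi\|^2=o(\eps)$.
\end{proposition}

\begin{proof}
Put $h=w-S$, so that $W=h-U$. By \eqref{curve}, $\Pi\nabla I(W)=-\Pi(-\Delta)^{-1}R$, where
\[
R=f(W)-f(w)+\sum_jU_j^p=\big[f(h-U)-f(h)+f(U)\big]+O(\Theta+\Theta^p).
\]
The bracket is bounded by $C(1+\Theta)^pU$ where $U\le1$, and by $C(1+\Theta)^pU^{p-1}$ where $U\ge1$. Let $q=(p+1)/p$. Since $q>1$ and $(p-1)q<p$, the $q$-th power of these bounds is at most $C(1+\Theta^{p+1})(U^{q_1}+U^{q_2})$ for some $q_1,q_2\in(1,p)$. Thus $\int|R|^q=o(\eps)$ by \eqref{mix}, and $\|\Pi\nabla I(W)\|=o(\eps^{1/q})$.

By \eqref{el1} and \eqref{hardy}, $\|I''(W+\varphi)-I''(W)\|\le C\delta+C_\delta\|\varphi\|^{p-1}$ for every $\delta>0$. The operator $\Pi I''(W)$ is self-adjoint on $E$, so it has a uniformly bounded inverse by Lemma~\ref{L2}. The contraction principle now applies in a ball of fixed radius $\delta_0$. Continuity follows from the implicit function theorem.
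\end{proof}

\section{The proof of Theorem~\ref{T2}}\label{s3}

\begin{proposition}\label{P2}
Let $u=W+\varphi$, with $\varphi$ from Proposition~\ref{P1}, and let $c_*=\int_{\R^N}U_{0,1}^p$. If $\Omega$ is resonant, then
\begin{equation}\label{eqt}
I'(u)\dot w=\eta(t)+c_*\eps\big(\phi(\e(0))+o(1)\big).
\end{equation}
On any annulus, if $\lambda\ge\Lambda_k/2$, then
\begin{equation}\label{eql}
I'(u)Z_1=\gamma c_*M\eps\big(1-(\Lambda_k/\lambda)^\gamma+o(1)\big).
\end{equation}
\end{proposition}

\begin{proof}
Put $z=\varphi-S$ and $h=w+z$, so that $u=h-U$.

\emph{Proof of \eqref{eqt}.} By \eqref{curve}, $I''(w)\dot w=\eta'(t)\phi$ and $\langle\dot w,\phi\rangle=1$. Also $\eta'(t)\langle u-w,\phi\rangle=o(\eps)$ by \eqref{gram}. Therefore
\[
I'(u)\dot w=\eta(t)+\int U^p\dot w-\int(D_1+D_2)\dot w+o(\eps),
\]
where
\[
D_1=f(w+z)-f(w)-f'(w)z,\qquad D_2=f(h-U)-f(h)+f'(w)U+U^p .
\]
The first integral is $c_*\eps(\phi(\e(0))+o(1))$. Since $|\dot w|\le Cw$, \eqref{el2} gives $\int|D_1\dot w|\le C\int(z^2+|z|^{p+1})=o(\eps)$.

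Write $f(h-U)-f(h)=-\int_0^Uf'(h-s)\,ds$. Using \eqref{el1}, compare the integrand with $f'(w)$ if $U\le1$, and with $f'(s)$ if $U\ge1$. For a fixed $q\in(1,p)$ and any $\delta>0$ we get
\[
|D_2|\le\delta(U+U^p)+C_\delta(U^q+U|z|^{p-1}).
\]
By \eqref{mix}, $\int(U^q+U\Theta^{p-1})=o(\eps)$. Since $p(p-1)+2\ge p+1$, we also have
\[
\int U|\varphi|^{p-1}\le C\|\varphi\|^{p-1}\Big(\int U^{\frac{p+1}2}\Big)^{\frac2{p+1}}=o(\eps).
\]
Hence $\int|D_2|=o(\eps)$, and \eqref{eqt} follows.

\emph{Proof of \eqref{eql}.} Now $\Theta\le C$, so $|h|\le C+|\varphi|$. Let $Y=\lambda\partial_\lambda U$. Then $|Y|\le CU$ and $|Z_1-Y|\le C\Theta$. We use the equations for $w$, $V$ and $Z_1$. The bubbles other than the nearest one contribute $O(\Theta^p)$ to $\Delta V$ and $\Delta Z_1$, and $\int\Theta^p(U+\Theta+|\varphi|)=o(\eps)$. This gives
\[
I'(u)Z_1=-\int f'(U)Y(w-S)-\int f'(U)h(Z_1-Y)-\int D_3Z_1+o(\eps),
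\]
where $D_3=f(h-U)+f(U)-f'(U)h-f(w)$.

The second integral is bounded by $C\int U^{p-1}(\Theta+\varphi^2)=o(\eps)$. Where $U\ge1$ we have $|Z_1|\le CU$, and \eqref{el2} gives
\[
|D_3Z_1|\le C(U^q+U^{p-1}\varphi^2+|\varphi|^{p+1}),\qquad\max(1,p-1)<q<p .
\]
Where $U\le1$ we have $|D_3|\le C(U+\Theta+U^{p-1}+|\varphi|+|\varphi|^p)$, so
\[
|D_3Z_1|\le C\big((U+\Theta)^{q}+\varphi^2+|\varphi|^{p+1}\big),\qquad1<q<\min(2,p).
\]
By Lemma~\ref{L1}, the third integral is $o(\eps)$.

Finally, $\int_{\R^N}\lambda\partial_\lambda U_j^p=-\gamma c_*\lambda^{-\gamma}$, and the mass of $U_j^p$ outside $B_j$ is $o(\lambda^{-\gamma})$. The function $w-S$ is bounded. On $B_j$ it equals $M-C_N\lambda^{-\gamma}\sigma_k+o(1)$, since $|\nabla\sum_{i\ne j}U_i|\le Ck$ there. This proves \eqref{eql}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(i) Choose $r=\sqrt{1-\lambda^{-2}}$. Then each $U_j$ is Kelvin-invariant. The Kelvin transform preserves the two-parameter family of functions $V$, so it preserves the tangent plane $\operatorname{span}(Z_1,Z_2)$. By uniqueness, $u=W+\varphi$ is Kelvin-invariant. The function
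\[
Z_1-r\lambda Z_2=\sum_jP(x\cdot\nabla U_j+\gamma U_j)
\]
is odd under the Kelvin transform, so $I'(u)$ vanishes on it. Since $\nabla I(u)\in\operatorname{span}(\phi,Z_1,Z_2)$, \eqref{gram} shows that $u$ solves \eqref{main} once $I'(u)Z_1=0$ and, in the resonant case, $I'(u)\dot w=0$.

If $\Omega$ is not resonant, \eqref{eql} and the intermediate value theorem finish the proof.

If it is resonant, Proposition~\ref{A2} gives $\eta(t)=ct^d(1+o(1))$, where either $d=2$ and $c<0$, or $d=3$ and $c\neq0$. Put $(\Lambda_k/\lambda)^\gamma=\ell$ and $t=(k\Lambda_k^{-\gamma})^{1/d}s$. The two equations become
\[
cs^d+c_*\phi(\e(0))\,\ell+o(1)=0,\qquad1-\ell+o(1)=0 .
\]
The errors are continuous, and uniform for bounded $s$ and for $\ell$ near $1$. The limit system has two non-degenerate zeros if $d=2$, and one if $d=3$. They persist by degree theory. When $d=2$ the two solutions are distinct, since $\langle u-u_0,\phi\rangle=t+O(\eps)$ and $t\asymp\pm\sqrt\eps$.

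(iii) Fix $\zeta\in C_c^\infty(\Omega\setminus\Gamma)$ with $\zeta\ge0$ and $\zeta\not\equiv0$. On its support, $V\ge c\eps$ by Green's representation, and $\sum_jU_j^5\le C\eps\lambda^{-2}$. For $y\ge0$ and all real $x$ we have $f(x)-f(x-y)\ge cy^5$. The equation for $u_k$ therefore gives
\begin{align*}
c\eps^5&\le\int\big[f(u_0+\varphi_k)-f(u_k)\big]\zeta\\
&=\int\Big[f(u_0+\varphi_k)-f(u_0)+\sum_jU_j^5\Big]\zeta-\langle\varphi_k,\zeta\rangle=o(1)+o(\eps).
\end{align*}
Hence $\eps=k\lambda_k^{-1/2}\to0$.

(ii) Suppose that $u_k$ is a sequence of regular crowns. We adjust the parameters so that the remainder lies in $E$. For $y\in\R^2$ with $|y|\le k^{-1/2}$, let $V_y$ and $Z_{l,y}$ correspond to $\lambda=\lambda_ke^{y_1}$ and $r=r_k+y_2/\lambda_k$. Set
\[
t(y)=\langle u_k-u_0+V_y,\phi\rangle,\qquad\varphi_y=u_k-w_{t(y)}+V_y .
\]
By (iii) and \eqref{gram}, these parameters are admissible. By \eqref{curve}, $\varphi_y\perp\phi$.

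As in \eqref{gram}, the second derivatives of $V_y$ have norm $O(\sqrt k)$. Thus $\varphi_y=y_1Z_{1,y}+y_2Z_{2,y}+o(1)$ in $H_0^1(\Omega)$, and
\[
k^{-1/2}\langle\varphi_y,Z_{l,y}\rangle=\kappa_l\sqrt k\,y_l+o(1),\qquad l=1,2.
\]
By Brouwer's theorem both expressions vanish at some $y=o(k^{-1/2})$. There $\varphi_y\in E$ and $\|\varphi_y\|\to0$, so $\varphi_y$ is the function given by Proposition~\ref{P1}.

On an exceptional annulus, $\eta\ge0$ near $0$ by Proposition~\ref{A2}. Then \eqref{eqt} gives $I'(u_k)\dot w>0$ for large $k$, a contradiction.
\end{proof}

\section{The proof of the main theorem}\label{s4}

By Theorem~\ref{T2}(i), it remains to construct solutions on exceptional annuli. So let $N=3$ and $\nu=n(n+1)$ with $n\equiv2\pmod4$. Put
\[
\tau=\frac1{\log k},\qquad\rho=\frac\tau k,\qquad\delta=\tau^{1/4}.
\]
We treat in turn the parameters of the bubbles, the correction near each bubble, and the correction to $u_0$. The three steps are then combined in one fixed point argument.

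\subsection{A chain of charges}
All sequences here are $k$-periodic. Write $\dd y_i=y_{i+1}-y_i$ and $|y|_2^2=k^{-1}\sum_{i=0}^{k-1}y_i^2$. Let $\mathcal X$ be the space of pairs $\x=(\alpha,\beta)$ of sequences of mean zero with $\alpha_{-i}=\alpha_i$ and $\beta_{-i-1}=\beta_i$. Set
\[
\|\x\|_{\mathcal X}=k(|\dd\alpha|_2+|\dd\beta|_2),\qquad\mathcal C=\{(\x,\ell)\in\mathcal X\times\R:\ \|\x\|_{\mathcal X}\le\delta,\ |\ell-1|\le\sqrt\delta\}.
\]
On $\mathcal C$ we have $|\alpha_i|+|\beta_i|\le\delta$. Define charges, gaps and angles by
\[
q_i=\pi M\ell\rho\,e^{\alpha_i},\qquad g_i=\frac{2\pi e^{\beta_i}}{\sum_{j=0}^{k-1}e^{\beta_j}},\qquad\theta_0=0,\qquad\theta_{i+1}=\theta_i+g_i .
\]
Thus $q_{-i}=q_i$, $\theta_{-i}=-\theta_i$ and $\theta_{i+k}=\theta_i+2\pi$. With $K(\theta)=|2\sin(\theta/2)|^{-1}$ and sums over $j$ modulo $k$, put
\[
\Phi_i=\sum_{j\ne i}q_jK(\theta_i-\theta_j),\qquad\Phi'_i=\sum_{j\ne i}q_jK'(\theta_i-\theta_j).
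\]

\begin{lemma}\label{L3}
Consider data $(G,r,r')$, where $G$ is an even $2\pi$-periodic function, $r$ is an even sequence, $r'$ is an odd sequence, and
\[
\|G-M\|_{C^{1,1/2}}\le\tau^{1/3},\qquad|r_i|\le\tau^2/k,\qquad|r_i'|\le\tau^2 .
\]
For large $k$ there is a continuous map $(\x,\ell,G,r,r')\mapsto(\x^\sharp,\ell^\sharp)\in\mathcal C$, defined for $(\x,\ell)\in\mathcal C$, such that $(\x^\sharp,\ell^\sharp)=(\x,\ell)$ implies
\begin{equation}\label{chain}
\Phi_i=G(\theta_i)+r_i,\qquad\Phi_i'=G'(\theta_i)+r_i'\qquad\text{for all }i .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Rewriting the system.} Split $K=K_0+K_1$, where
\[
K_0(\theta)=\frac1{|\theta|}+\sum_{m\ne0}\Big(\frac1{|\theta+2\pi m|}-\frac1{2\pi|m|}\Big).
\]
The function $K_1$ is even, periodic, smooth on $[0,2\pi]$, and zero at $0$. Split $\Phi=\Psi+\Upsilon$ and $\Phi'=\Psi'+\Upsilon'$ accordingly. For two sequences, let
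\[
\mathcal D(y,y')_i=y_{i+1}-y_i-\tfrac12g_i(y_i'+y_{i+1}').
\]
Since $q_j=O(\tau/k)$, we have $\Upsilon'=O(\tau)$, $\dd\Upsilon'=O(\tau/k)$ and $\mathcal D(\Upsilon,\Upsilon')=O(\tau/k^2)$.

Put $s_i=G(\theta_i)+r_i-\Upsilon_i$ and $s_i'=G'(\theta_i)+r_i'-\Upsilon_i'$. Define
\[
\mathcal E_i=\Big(\frac{g_i}{\sqrt{q_iq_{i+1}}}\,\mathcal D(\Psi,\Psi')_i,\ \frac{g_{i-1}g_i}{q_i}\,\Psi_i'\Big),
\]
and define $\mathcal S=(\mathcal S^1,\mathcal S^2)$ in the same way from $(s,s')$. Then \eqref{chain} is equivalent to $\mathcal E=\mathcal S$ together with $\Phi_0=G(0)+r_0$. Both $\mathcal E$ and $\mathcal S$ belong to
\[
\mathcal Y=\{(y,y'):\ y_{-i-1}=-y_i,\ y'_{-i}=-y_i'\}.
\]

\emph{Step 2. The nonlinear part.} A direct computation, with sums over $m\in\mathbb Z$, gives
\begin{gather*}
\Psi_i'=\sum_{m\ne0}\frac{\sgn(m)\,q_{i+m}}{(\theta_{i+m}-\theta_i)^2},\\
\mathcal D(\Psi,\Psi')_i=\frac{3(q_i-q_{i+1})}{2g_i}-\frac{g_i^3}2\sum_{m\ne0,1}\frac{\sgn(m)\,q_{i+m}}{(\theta_{i+m}-\theta_i)^2(\theta_{i+m}-\theta_{i+1})^2}.
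\end{gather*}
So $\mathcal E$ depends only on $\x$, and $\mathcal E(0)=0$. Each term of $\mathcal E_i$ is unchanged when constants are added to $\alpha$ and $\beta$.

Let $o_{i,m}$ be the sum of the oscillations of $\alpha$ and $\beta$ over the indices $|j-i|\le|m|+1$. Then
\[
o_{i,m}\le C\delta\min\big(1,\sqrt{|m|/k}\big),\qquad|o_{\cdot,m}|_2\le C\delta\min(1,|m|/k).
\]
The $m$-th term of $\mathcal E_i(z\x)$ is holomorphic in $z$ for $|z|\,o_{i,m}\le c$. There it is $O(m^{-4})$ in the first component and $O(m^{-2})$ in the second. Let $\mathcal A=\mathcal E'(0)$. Cauchy's estimates yield
\begin{equation}\label{quad}
|\mathcal E(\x)-\mathcal A\x|_2\le C\delta^2\sum_{m\ge1}m^{-2}\min\big(1,(m/k)^{3/2}\big)\le C\delta^2/k .
\end{equation}
They also bound the first component of $(\mathcal A\x)_i$ by $C\sum_{m\neq0} m^{-4}o_{i,m}$.

\emph{Step 3. The linear part.} Let $\Xi(\vartheta)=\sum_{m\ge1}m^{-3}(1-\cos m\vartheta)$. Then $\Xi''(\vartheta)=-\log|2\sin(\vartheta/2)|$. For $0<|\vartheta|\le\pi$, put $\mathsf L(\vartheta)=\log(2\pi/|\vartheta|)$. We have $\Xi\asymp\vartheta^2\mathsf L$ and $|\Xi'|\le C|\vartheta|\mathsf L$.

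By scale invariance, we may linearize at unit charges placed at the integers. The variation of the charges is $\alpha$, and that of the positions is $\dd^{-1}\beta$. Hence, with $z=e^{\ii\vartheta}-1$, the operator $\mathcal A$ acts on the Fourier mode $(e^{\ii j\vartheta})_j$ by the matrix
\[
\begin{pmatrix}z&-\frac12(1+e^{\ii\vartheta})\\0&1\end{pmatrix}
\begin{pmatrix}2\Xi''&-2\ii\,\Xi'\\2\ii\,\Xi'&4\Xi\end{pmatrix}
\begin{pmatrix}1&0\\0&z^{-1}\end{pmatrix}.
\]
Its determinant (compare \cite{MW}) is
\[
4(2\Xi\,\Xi''-\Xi'^2)=-4\int_0^{|\vartheta|}\Xi(y)\cot\frac y2\,dy\asymp-\vartheta^2\mathsf L .
\]
Its second row is $O(|\vartheta|\mathsf L)$. Its first row is $O(|\vartheta|)$, by the last sentence of Step~2. Thus $\mathcal A$ is invertible on pairs of mean zero. It intertwines the reflections that define $\mathcal X$ and $\mathcal Y$, so it maps $\mathcal X$ onto $\mathcal Y$. By Cramer's rule,
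\begin{equation}\label{inv}
\|\mathcal A^{-1}(y,y')\|_{\mathcal X}\le Ck\big(|y|_2+|\mathsf L^{-1}y'|_2\big),
\end{equation}
where $\mathsf L^{-1}$ acts as a Fourier multiplier. This multiplier is bounded. Splitting the frequencies at $|\vartheta|=k^{-1/4}$ also gives
\begin{equation}\label{gain}
|\mathsf L^{-1}y'|_2\le C\big(\tau|y'|_2+k^{1/4}|\dd y'|_2\big).
\end{equation}

\emph{Step 4. The map.} We have $\mathcal D(s,s')=O(\tau^2/k)$, so $k|\mathcal S^1|_2\le C\tau$. The contribution of $r'$ to $k\mathcal S^2$ is $O(\tau)$. The rest of $k\mathcal S^2$ is $O(\tau^{-2/3})$ and has differences $O(\tau^{-1}k^{-1/2})$. By \eqref{inv} and \eqref{gain}, $\|\mathcal A^{-1}\mathcal S\|_{\mathcal X}\le C\tau^{1/3}$. Define
\[
\x^\sharp=\x-\mathcal A^{-1}(\mathcal E-\mathcal S),\qquad\ell^\sharp=\ell\,\frac{G(0)+r_0}{\Phi_0}.
\]
By \eqref{quad}, $\|\x^\sharp\|_{\mathcal X}\le C(\delta^2+\tau^{1/3})\le\delta$. Since $\sigma_k=\frac k\pi(\log k+O(1))$, we have $\Phi_0=\ell M(1+O(\delta))$. Hence $|\ell^\sharp-1|\le C\delta\le\sqrt\delta$.
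\end{proof}

\subsection{The correction near the bubbles}
Call a function \emph{invariant} if it is Kelvin-invariant and even in $x_2$ and in $x_3$. For $(\x,\ell)\in\mathcal C$, put
\[
\lambda_i=(C_3/q_i)^2\asymp\rho^{-2},\qquad\xi_i=\sqrt{1-\lambda_i^{-2}}\;\e(\theta_i),\qquad U_i=U_{\xi_i,\lambda_i}=\frac{q_i}{\sqrt{\lambda_i^{-2}+|x-\xi_i|^2}}.
\]
Let $B_i$ now be the ball of radius $\rho$ centred at $\sqrt{1+\rho^2}\,\e(\theta_i)$. Each $U_i$ is Kelvin-invariant, and each $B_i$ is preserved by inversion. On $B_i$,
\begin{equation}\label{near}
U_i\ge c,\qquad\sum_{j\ne i}U_j\le C,\qquad\sum_{j\ne i}|\nabla^mU_j|\le C\tau k^m\quad(m=1,2).
\end{equation}

Let $\mathcal N_i$ be the four-dimensional kernel of $-\Delta-5U_i^4$ in $D^{1,2}(\R^3)$. Let $w$ be invariant with $\|w-u_0\|_{C^{1,1/2}(\overline\Omega)}\le1$, and set $G(\theta)=w(\e(\theta))$. We look for $\varphi_i\perp\mathcal N_i$ in $D^{1,2}(\R^3)$ and $Y_i\in\mathcal N_i$ such that
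\begin{equation}\label{inner}
\begin{gathered}
-\Delta\varphi_i-5U_i^4\varphi_i=F_i-U_i^4Y_i\quad\text{in }\R^3,\\
F_i=\one_{B_i}\big(u^5+U_i^5-5U_i^4\varphi_i\big),\qquad u=w-\sum_j(U_j-\varphi_j).
\end{gathered}
\end{equation}
Write $\partial_\theta=x_1\partial_2-x_2\partial_1$. The derivative $\partial_{\lambda_i}$ is taken with the centre fixed.

\begin{lemma}\label{L4}
For large $k$, \eqref{inner} has a solution with $|\varphi_i|\le C\rho U_i$ and $\|\nabla\varphi_i\|_2\le C\rho$. It depends continuously on $(\x,\ell,w)$. Each $\varphi_i$ is Kelvin-invariant and even in $x_3$, and reflection in $x_2$ exchanges $\varphi_i$ and $\varphi_{-i}$. Define $r_i$ and $r_i'$ by
\begin{equation}\label{defr}
\begin{aligned}
-\frac1{2\pi q_i}\int F_i\,\lambda_i\partial_{\lambda_i}U_i&=G(\theta_i)-\Phi_i+r_i,\\
-\frac1{4\pi q_i}\int F_i\,\partial_\theta U_i&=G'(\theta_i)-\Phi_i'+r_i' .
\end{aligned}
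\end{equation}
If $\max_j|G(\theta_j)-\Phi_j|\le1/k$, then $k|r_i|+|r_i'|\le C\tau^3$ for all $i$.
\end{lemma}

\begin{proof}
For a given $F_i$, the linear equation in \eqref{inner} has a unique solution $(\varphi_i,Y_i)$, and
\[
\|\varphi_i/U_i\|_\infty+\|Y_i/U_i\|_\infty+\|\nabla\varphi_i\|_2\le C\|F_i/U_i^2\|_2 .
\]
Indeed, $U_i^4dx^2$ is a round metric of fixed radius. In this metric $\varphi_i/U_i$ solves an equation with constant coefficients and source $F_i/U_i^5$. The claim is then the Fredholm alternative together with $H^2(S^3)\subset L^\infty$.

Put $h_i^0=w-\sum_{j\ne i}U_j$ and $h_i=h_i^0+\sum_{j\ne i}\varphi_j$. Use the norm $\mathsf n=\max_j\|\varphi_j/U_j\|_\infty$. If $\mathsf n\le1$, then \eqref{near} gives
\begin{equation}\label{F}
F_i=5U_i^4h_i+O\big(U_i^3(h_i^2+\varphi_i^2)\big),\qquad|h_i-h_i^0|\le C\mathsf n\qquad\text{on }B_i .
\end{equation}
We have $\|U_i^2\|_2\le C\rho$ and $\|U_i^3\|_2\le C$. So $F_i/U_i^2\in L^2$ is a Lipschitz function of $(\varphi_j)_j$, with constant $O(\rho+\mathsf n)$. The contraction principle gives a solution, continuous in the data, with
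\[
\|\varphi_i/U_i\|_\infty+\|Y_i/U_i\|_\infty+\|\nabla\varphi_i\|_2\le CX,\qquad X:=\max_j\|U_j^2h_j^0\|_{L^2(B_j)}\le C\rho .
\]
Its symmetries follow from uniqueness.

Outside $B_j$ we have $|\Delta\varphi_j|\le CXU_j^5$. Interior estimates at scale $1/k$ therefore give $|\nabla(h_i-h_i^0)|\le CkX$ on $B_i$. With $d=|x-\xi_i|$, it follows from \eqref{near} that, on $B_i$,
\begin{align}
h_i&=G(\theta_i)-\Phi_i+O(\rho^2+\tau kd+X),\label{h1}\\
\partial_\theta h_i&=G'(\theta_i)-\Phi_i'+O(\rho+d^{1/2}+\tau k^2d+kX).\label{h2}
\end{align}
We use the elementary bounds
\begin{gather*}
\int_{\R^3}U_i^5=4\pi q_i,\qquad\int_{\R^3\setminus B_i}U_i^5\le C\rho^3,\qquad\int_{B_i}U_i^4d^2\le C\rho^5,\qquad\int_{B_i}U_i^7\le C\rho^{-1},\\
\int_{B_i}U_i^5d^m\le C\rho^{1+2m}\quad(0\le m\le1),\qquad\int_{B_i}U_i^5d^2\le C\rho^5\log k .
\end{gather*}

Now assume $\max_j|G(\theta_j)-\Phi_j|\le1/k$. Then $|h_i|+|h_i^0|\le C(k^{-1}+\tau kd)$ on $B_i$, and so
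\[
X+\|U_i^2h_i\|_{L^2(B_i)}\le C(\rho/k+\tau k\rho^{5/2})\le C\tau^2\rho^{3/2}.
\]
We have $\int_{\R^3}\lambda_i\partial_{\lambda_i}U_i^5=-2\pi q_i$ and $|\lambda_i\partial_{\lambda_i}U_i|\le CU_i$. Hence \eqref{F} and \eqref{h1} give
\[
|r_i|\le C(\rho^2+\tau k\rho^2+X)\le C\tau^3/k .
\]

For $r_i'$, integration by parts gives
\[
-\int_{B_i}5U_i^4h_i\,\partial_\theta U_i=\int_{B_i}U_i^5\,\partial_\theta h_i+O(\rho^2).
\]
Also $|\partial_\theta U_i|\le C\rho^{-1}U_i^2$. By \eqref{F} and \eqref{h2},
\[
|r_i'|\le C(\rho+\tau k^2\rho^2+kX)+C\rho^{-2}\big(\rho k^{-2}+\tau^2k^2\rho^5\log k+\rho^{-1}X^2\big)\le C\tau^3 .\qedhere
\]
\end{proof}

\subsection{The correction to $u_0$}
Let $\mathcal K$ be the invariant part of $\ker L$. Define $\mathcal Q:\mathcal K\to\mathcal K^*$ by
\begin{equation}\label{Q}
\mathcal Q(\phi)\zeta=10\int u_0^3\phi^2\zeta-2\pi M\int_0^{2\pi}\zeta(\e(\theta))\,d\theta .
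\end{equation}
By Lemma~\ref{A3}, $\mathcal Q$ has a non-degenerate zero $\phi_*$ of the form \eqref{break}. Fix a small closed ball $\mathcal B\subset\mathcal K$ about $\phi_*$. We take it so small that it contains no other zero and that $\phi\mapsto\phi-\mathcal Q'(\phi_*)^{-1}\mathcal Q(\phi)$ maps $\mathcal B$ into its interior.

Let $\mathcal W$ be the set of invariant functions $\omega$ with $\|\omega\|_{C^{1,1/2}(\overline\Omega)}\le C_0$, where $C_0$ is fixed below. For $(\x,\ell,\phi,\omega)\in\mathcal C\times\mathcal B\times\mathcal W$, put
\[
w=u_0+\sqrt\tau\,\phi+\tau\omega ,
\]
and take $\varphi_j$ and $u$ from Lemma~\ref{L4}. Let $D=\Omega\setminus\bigcup_jB_j$, and define
\begin{gather*}
\Sigma=\tau^{-1}\sum_j(U_j-\varphi_j),\\
\mathcal R=\tau^{-1}\Big[\one_Du^5+\sum_j\one_{\Omega\setminus B_j}(U_j^5-5U_j^4\varphi_j)-u_0^5-5u_0^4(w-u_0)\Big].
\end{gather*}
By \eqref{inner}, $u$ solves \eqref{main} provided that all $Y_i$ vanish and
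\begin{equation}\label{outer}
L\omega=\mathcal R\ \text{ in }\Omega,\qquad\omega=\Sigma\ \text{ on }\partial\Omega .
\end{equation}

The following limits are uniform on $\mathcal C\times\mathcal B\times\mathcal W$. The measures $\tau^{-1}\sum_jq_j\delta_{\xi_j}$ converge weakly to $\frac M2\,d\theta$ on $\Gamma$. Hence
\[
\Sigma\to\Sigma_0:=\frac M2\int_0^{2\pi}\frac{d\theta}{|x-\e(\theta)|}\qquad\text{in }C^2_{\rm loc}(\R^3\setminus\Gamma).
\]
The function $\one_D\Sigma$ is bounded in every $L^s(\Omega)$, $s<\infty$. Indeed, for $s>3$ the nearest bubble contributes at most $Ck\rho^3\tau^{-s}$ to $\int_D|\Sigma|^s$. The other bubbles contribute at most $C\log(2+1/\operatorname{dist}(x,\Gamma))$ to $|\Sigma|$.

Moreover $|\Omega\setminus D|\le Ck\rho^3$, and $\sum_j\one_{\Omega\setminus B_j}U_j^5$ is bounded and has integral $O(k\rho^3)$. Expanding $u^5=(w-\tau\Sigma)^5$, we conclude that
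\begin{equation}\label{R}
\mathcal R=10u_0^3\phi^2-5u_0^4\Sigma_0+o(1)\qquad\text{in }L^{12}(\Omega).
\end{equation}

The data in \eqref{outer} respect the symmetries. So the obstruction to solving it is the functional
\[
\mathcal Q_k\zeta=\int\mathcal R\zeta-\int_{\partial\Omega}\Sigma\,\partial_{\mathbf n}\zeta,\qquad\zeta\in\mathcal K ,
\]
where $\mathbf n$ is the outer normal. We have $5u_0^4\zeta=-\Delta\zeta$, and $-\Delta\Sigma_0$ is the measure $2\pi M\,d\theta$ on $\Gamma$. Thus \eqref{R} and Green's formula give $\mathcal Q_k=\mathcal Q(\phi)+o(1)$. For large $k$ it follows that
\[
\phi^\sharp:=\phi-\mathcal Q'(\phi_*)^{-1}\mathcal Q_k\in\mathcal B .
\]

Let $\chi\in\mathcal K$ satisfy $\int u_0^4\chi\zeta=\mathcal Q_k\zeta$ for all $\zeta\in\mathcal K$. Let $\omega^\sharp$ be the invariant solution of
\[
L\omega^\sharp=\mathcal R-u_0^4\chi,\qquad\omega^\sharp|_{\partial\Omega}=\Sigma,\qquad\int u_0^4\omega^\sharp\zeta=0\quad(\zeta\in\mathcal K).
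\]
By \eqref{R}, $\|\omega^\sharp\|_{W^{2,12}}\le C+o(1)$, with $C$ independent of $C_0$. We may therefore fix $C_0$ so that $\omega^\sharp\in\mathcal W$ for large $k$. The embedding $W^{2,12}\subset C^{1,1/2}$ is compact.

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\Omega$ be exceptional. Truncate the numbers $r_i$ and $r_i'$ from \eqref{defr} to the intervals $[-\tau^2/k,\tau^2/k]$ and $[-\tau^2,\tau^2]$, respectively. The truncated sequences are even and odd, and $\|G-M\|_{C^{1,1/2}}=O(\sqrt\tau)$. So Lemma~\ref{L3} defines $(\x^\sharp,\ell^\sharp)$. We have obtained a continuous compact map
\[
(\x,\ell,\phi,\omega)\mapsto(\x^\sharp,\ell^\sharp,\phi^\sharp,\omega^\sharp)
\]
of $\mathcal C\times\mathcal B\times\mathcal W$ into itself. It has a fixed point by Schauder's theorem.

At the fixed point $\mathcal Q_k=0$, so $\chi=0$ and \eqref{outer} holds. Also \eqref{chain} holds with the truncated errors, so $|G(\theta_i)-\Phi_i|\le1/k$. By Lemma~\ref{L4}, the truncation is then inactive. Hence both integrals in \eqref{defr} vanish. By symmetry, $F_i$ is also $L^2$-orthogonal to $\partial_3U_i$ and to the Kelvin-odd function $x\cdot\nabla U_i+\frac12U_i$. These four functions span $\mathcal N_i$. Thus $Y_i=0$, and $u$ solves \eqref{main}.

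Properties (i) and (ii) follow from the definition of $\mathcal C$. The remainder is
\[
\sqrt\tau\,\phi+\tau\omega+\sum_j\varphi_j-\sum_j(U_j-PU_j),
\]
and its norm is $O(\sqrt\tau+k\rho)\to0$. Since $\mathcal Q(\phi)\to0$, we have $\phi\to\phi_*$, which gives \eqref{break}.

On all other annuli, the solutions are given by Theorem~\ref{T2}(i). In either case $u_k\to u_0$ in $L^1$, because $k\Lambda_k^{-\gamma}\to0$. The rescalings of $u_k$ at any centre converge locally to $-U_{0,1}$. So $u_k$ changes sign. It is not radial, since such rescalings of radial functions can only converge to a function of one coordinate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
By conservation of energy, the zeros of a nontrivial solution of \eqref{ode} are equally spaced, and the solution is odd about each of them. Up to sign and dilation, a radial solution is therefore obtained from the positive radial solution of a subannulus by odd Kelvin reflections. The same reflections extend the solutions $u_k$ of that subannulus to solutions on $\Omega$. They converge in $L^1$ to the given radial solution, and $\int|u_k|^{p+1}\ge ck$.
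\end{proof}

\appendix
\section{Degeneracy of the positive radial solution}\label{sA}

\begin{lemma}\label{A1}
The only nonpositive eigenvalue of $\mathcal L$ is $-\nu<0$. The kernel of $L$ is trivial unless $\nu=n(n+N-2)$ for an integer $n\ge1$. In that case it consists of the functions $|x|^{-\gamma}\psi(\log|x|)Y(x/|x|)$, with $Y$ a spherical harmonic of degree $n$. The exceptional values of $T$ form a countably infinite set.
\end{lemma}

\begin{proof}
Testing with $v$ gives
\[
\nu\ge(p-1)\frac{\int v^{p+1}ds}{\int v^2ds}\ge(p-1)\Big(\frac\pi{2T}\Big)^2 .
\]
The second eigenfunction $\chi$, with eigenvalue $\nu_2$, is odd, and we take it positive on $(0,T)$. Since $\mathcal Lv'=0$ and $v'(0)=0$,
\[
\nu_2\int_0^T\chi\,(-v')\,ds=\chi'(T)v'(T)>0 .
\]
So $\nu_2>0$, and separation of variables gives $\ker L$.

In particular $u_0$ is non-degenerate among radial functions. For $N=3$, uniqueness and the implicit function theorem show that $\nu$ is analytic in $T$. As $\nu\to\infty$ when $T\to0$, each level set of $\nu$ is discrete and every large value is attained.
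\end{proof}

Since $\psi$ is even, all of $\ker L$ is Kelvin-invariant. There is no nonzero $O(2)\times O(N-2)$-invariant harmonic of odd degree. In degree $n=2m$, the invariant harmonics are the multiples of the Jacobi polynomial
\[
P_m^{(\alpha,0)}(y),\qquad y=2(x_1^2+x_2^2)-1,\qquad\alpha=\frac{N-4}2 .
\]
This polynomial is positive on $\Gamma$, where $y=1$. Surface measure corresponds to a multiple of $(1-y)^\alpha dy$. This defines the function $\phi$ of Section~\ref{s2}.

We need two known facts. The first is Kahler's sharpening \cite[Theorem 2.1]{Ka} of a theorem of Gasper \cite{Ga}. It implies that, if $\alpha>\beta>-1$ and $\alpha+\beta>-1$, the coefficients of $P_0^{(\alpha,\beta)},\dots,P_{2m}^{(\alpha,\beta)}$ in $(P_m^{(\alpha,\beta)})^2$ are all strictly positive. The second is Adams' formula for Legendre polynomials \cite[\S6.8]{AAR}:
\begin{equation}\label{adams}
P_m^2=\sum_{h=0}^m(4h+1)d_hP_{2h},\qquad d_h=\frac{A_h^2A_{m-h}}{(2m+2h+1)A_{m+h}},\qquad A_h=4^{-h}\binom{2h}h .
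\end{equation}

\begin{proposition}\label{A2}
Let $\Omega$ be resonant of degree $n$. Then the curve $w_t$ in \eqref{curve} exists, and $\eta(t)=ct^d+O(t^{d+1})$, where
\begin{itemize}
\item[(a)] $d=2$ and $c>0$, if $N=3$ and $n\equiv2\pmod4$;
\item[(b)] $d=3$ and $c>0$, if $N=4$ and $n\equiv2\pmod4$;
\item[(c)] $d=2$ and $c<0$, in all other cases.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1. The curve and the quadratic term.} Work in the space of functions in $C^1(\overline\Omega)$ that vanish on $\partial\Omega$ and are invariant under $O(2)\times O(N-2)$ and the Kelvin transform. By Hopf's lemma, $w\mapsto w^p=u_0^p(w/u_0)^p$ is smooth near $u_0$, with values in $C(\overline\Omega)$. The implicit function theorem gives $w_t$ satisfying \eqref{curve}, and
\begin{equation}\label{eta}
\eta(t)=-\int\big[f(w_t)-f(u_0)-f'(u_0)(w_t-u_0)\big]\phi=-\frac{p(p-1)}2\,t^2\int u_0^{p-2}\phi^3+O(t^3).
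\end{equation}
The last integral has the sign of $\int_{S^{N-1}}Y^3$, where $Y=P_m^{(\alpha,0)}(y)$ and $m=n/2$.

For $N\ge5$ this sign is positive by Kahler's theorem. For $N=3$, $Y$ is a positive multiple of $P_n(x_3)/P_n(0)$. Here $\int_{-1}^1P_n^3>0$ by \eqref{adams}, and $P_n(0)$ has the sign $(-1)^m$. For $N=4$, $\int_{-1}^1P_m^3$ is positive if $m$ is even and zero if $m$ is odd. This proves (a) and (c).

From now on, $N=4$ and $m$ is odd.

\emph{Step 2. The cubic term.} We have $w_t=u_0+t\phi+3t^2L^{-1}(u_0\phi^2)+O(t^3)$. By the first equality in \eqref{eta}, the coefficient of $t^3$ in $\eta$ is
\[
c=-\int\phi^4-18\int u_0\phi^2\,L^{-1}(u_0\phi^2).
\]
Put $\mu_l=4l(l+1)$, so that $\nu=\mu_m$, and put $F=v\psi^2$. By \eqref{adams}, $-c$ is a positive multiple of $\sum_{h=0}^m\pi_hJ_{2h}$, where
\[
\pi_h=(4h+1)d_h^2,\qquad J_l=\int_{-T}^T\psi^4\,ds+18\int_{-T}^TF\,(\mathcal L+\mu_l)^{-1}F\,ds .
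\]
Since $m$ is odd, the indices split into pairs $h<h'$ with $h+h'=m$. It suffices to show that, for each pair,
\begin{equation}\label{pair}
\pi_h\ge\pi_{h'},\qquad J_{2h}<0,\qquad J_{2h}+J_{2h'}<0 .
\end{equation}

\emph{Step 3. The weights.} From \eqref{adams} and $A_{l+1}/A_l=(2l+1)/(2l+2)$,
\begin{align*}
\log\frac{\pi_h}{\pi_{h'}}&=\sum_{l=h}^{h'-1}\Big[2\log\Big(1+\frac1{2m+2l+2}\Big)-\log\Big(1+\frac1{(4l+1)(2l+2)^2}\Big)\Big]\\
&\ge\sum_{l=h}^{h'-1}\Big[\frac2{4m+1}-\frac1{(2l+1)(2l+3)}\Big]=(h'-h)\Big[\frac2{4m+1}-\frac1{(2h+1)(2h'+1)}\Big].
\end{align*}
This is positive, because $(2h+1)(2h'+1)\ge2m+1$.

\emph{Step 4. The radial integrals.} Let $\varpi^2=M^2-1$ and $\kappa^2=M^2/(2\varpi^2)$. In terms of Jacobi elliptic functions of modulus $\kappa$, substitution shows that
\[
v=M\operatorname{cn}(\varpi s),\qquad\psi=\operatorname{cn}(\varpi s)\operatorname{dn}(\varpi s),\qquad\nu=\tfrac32M^2 .
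\]
Since $\nu\ge8$, we have $M^2\ge\frac{16}3$. Hence $\kappa^2\le\frac8{13}$ and $\varpi^2\ge\frac{13}{16}M^2$.

Change variables by $\operatorname{cn}(\varpi s)=\cos\vartheta$. Then $\varpi\,ds=d\vartheta/D$, where $D=(1-\kappa^2\sin^2\vartheta)^{1/2}$. Write $[\,\cdot\,]$ for the average over $|\vartheta|<\pi/2$. We have
\[
(2T\varpi/\pi)^2=[D^{-1}]^2\le[D^{-2}]=(1-\kappa^2)^{-1/2}.
\]
So $(\pi/2T)^2\ge\frac{\sqrt{65}}{16}M^2>\frac12M^2$. The third eigenvalue of $\mathcal L$ is therefore at least $9(\pi/2T)^2-3M^2>\nu$.

Let $\mathsf b=(\int F\psi\,ds)^2/\int\psi^2ds$. Since $F$ is even, it is orthogonal to the second eigenfunction. Thus, for $l\ne m$,
\[
\int F\,(\mathcal L+\mu_l)^{-1}F\,ds\le\frac{\mathsf b}{\mu_l-\nu}+\frac{\int F^2ds-\mathsf b}{\mu_l+\nu}.
\]
Up to a common factor, the integrals of $\psi^2$, $F\psi/M$, $\psi^4$ and $F^2/M^2$ are, respectively,
\begin{align*}
n_1&=[D\cos^2\vartheta]\le\tfrac12\big(1-\tfrac{\kappa^2}8\big),&n_2&=[D^2\cos^4\vartheta]=\tfrac38\big(1-\tfrac{\kappa^2}6\big),\\
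n_3&=[D^3\cos^4\vartheta]\le n_2,&n_4&=[D^3\cos^6\vartheta]\le\tfrac5{16}\big(1-\tfrac{\kappa^2}8\big).
\end{align*}
Here we used $D\le1-\frac12\kappa^2\sin^2\vartheta$ and $D^3\le D^2$. Since $(1-\kappa^2/8)/(1-\kappa^2/6)\le\frac{36}{35}$,
\[
\frac\nu{\mathsf b}\int\psi^4ds=\frac{3n_1n_3}{2n_2^2}\le\frac{72}{35}<2.1,\qquad
18\Big(\frac{\int F^2ds}{\mathsf b}-1\Big)=18\Big(\frac{n_1n_4}{n_2^2}-1\Big)\le\frac{18\cdot43}{245}<3.2 .
\]
Consequently
\[
\frac\nu{\mathsf b}J_l<2.1+\frac{18\nu}{\mu_l-\nu}+\frac{3.2\,\nu}{\mu_l+\nu}.
\]
For $l<m$ the right side is at most $2.1-18+3.2<0$. For $2h=m-i$ and $2h'=m+i$ we have
\[
\frac\nu{\mu_{m-i}-\nu}+\frac\nu{\mu_{m+i}-\nu}=-\frac{2m(m+1)}{(2m+1)^2-i^2}\le-\frac12,\qquad
\frac\nu{\mu_{m-i}+\nu}+\frac\nu{\mu_{m+i}+\nu}<\frac32 .
\]
Hence $\frac\nu{\mathsf b}(J_{2h}+J_{2h'})<4.2-9+4.8=0$. This proves \eqref{pair}, and with it (b).
\end{proof}

\begin{lemma}\label{A3}
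On an exceptional annulus, the map $\mathcal Q$ in \eqref{Q} has a zero $\phi_*$ of the form \eqref{break}, and $\mathcal Q'(\phi_*)$ is invertible.
\end{lemma}

\begin{proof}
The space $\mathcal K$ has the basis $\zeta_m=|x|^{-1/2}\psi(\log|x|)Y_m$, $m=0,2,\dots,n$, where $Y_m=P_n^m(x_3)\cos m\theta$ on $S^2$. We normalise $Y_n=\operatorname{Re}(x_1+\ii x_2)^n$. Then $Y_n^2=\frac12(1-x_3^2)^n(1+\cos2n\theta)$. So $\mathcal Q(c\zeta_n)\zeta_m=0$ for $m>0$, while
\[
\mathcal Q(c\zeta_n)\zeta_0=10\pi c^2a_n\int_{-T}^Tv^3\psi^3ds-4\pi^2M\psi(0)P_n(0),\qquad a_j:=\int_{-1}^1(1-y^2)^jP_n(y)\,dy .
\]
As $n/2$ is odd, both $P_n(0)$ and $a_{n/2}$ are negative. Legendre's equation gives
\[
\big(2j(2j+1)-n(n+1)\big)a_j=4j^2a_{j-1},
\]
so $a_n<0$ as well. Hence $\mathcal Q(c\zeta_n)=0$ for some $c>0$.

The matrix of $\mathcal Q'(c\zeta_n)$ is a nonzero multiple of $\big(\int_{S^2}Y_nY_mY_{m'}\big)_{m,m'}$. Its entries vanish unless $m+m'=n$. Put $e_m=P_n^{|m|}(x_3)e^{\ii m\theta}$. The entry $(m,n-m)$ is a nonzero multiple of
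\[
t_m=\int_{S^2}e_n\,e_{-m}\,e_{m-n}.
\]
The raising operator is a complex linear combination of rotation fields. It annihilates $e_n$, and it sends $e_m$ to a nonzero multiple of $e_{m+1}$ for $-n\le m<n$. Apply it to $e_ne_{-m-1}e_{m-n}$ and integrate over $S^2$. This shows that $t_{m+1}$ is a nonzero multiple of $t_m$ for $0\le m<n$. Finally, $t_0$ is a nonzero multiple of $a_n$. So the matrix is antidiagonal with nonzero entries, and it is invertible.
\end{proof}

\end{document}
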